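\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of the total curvature inequality]{A short proof of the total curvature inequality in Cartan-Hadamard manifolds with nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ghomi's theorem that a convex hypersurface in a Cartan-Hadamard manifold $M^n$ of nullity index at least $n-3$ has no less total curvature than a Euclidean sphere. The proof applies Stokes' theorem to a two-term form on the unit tangent bundle. It is the same for all $n\geq 3$, and does not use the Chern-Gauss-Bonnet theorem.
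\end{abstract}


\maketitle

\section{Introduction}
Let $M^n$, $n\geq 2$, be a \emph{Cartan-Hadamard manifold}, that is, a Riemannian manifold which is complete, simply connected, and has sectional curvature $K\leq 0$. Write $R(X,Y):=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ for its curvature tensor. The \emph{nullity index} $\mu(M)$ of Chern and Kuiper \cite{chern-kuiper} is the least dimension of the spaces
\[
\mathcal N_p:=\big\{Z\in T_pM\mid R(\cdot,\cdot)Z=0\big\},\qquad p\in M.
\]
If $C\subset M$ is compact, convex, and has interior points, we call $\Gamma=\partial C$ a \emph{convex hypersurface}. When $\Gamma$ is smooth, its principal curvatures $\kappa_i$ with respect to the outward normal are nonnegative. Their product is the Gauss-Kronecker curvature $GK$, and $\G(\Gamma):=\int_\Gamma GK$ is the \emph{total curvature}. We give a simpler proof of the following result, in which $|\S^{n-1}|$ is the volume of the unit sphere of $\R^n$.

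\begin{theorem}[Ghomi \cite{ghomi-nullity}]\label{thm:main}
Every smooth convex hypersurface $\Gamma$ in a Cartan-Hadamard manifold $M^n$ with $\mu(M)\geq n-3$ satisfies
\begin{equation}\label{eq:G}
\G(\Gamma)\geq|\S^{n-1}|.
\end{equation}
\end{theorem}

As observed in \cite{ghomi-nullity}, the Euclidean isoperimetric inequality in $M$ then follows from a theorem of Ghomi and Spruck \cite[Thm.~7.1]{ghomi-spruck}. Proofs of that inequality with no nullity assumption have since been announced for $n\leq 9$ \cite{chen-ghomi-wang} and for all $n$ \cite{openai}. The question of whether \eqref{eq:G} always holds goes back to Willmore and Saleemi \cite{willmore-saleemi}, and to our knowledge is still open for $n\geq4$. The answer is affirmative in hyperbolic space \cite{borbely}, when $K$ is constant near $\Gamma$ \cite{ghomi-stavroulakis}, and under certain pinching conditions \cite{ghomi-pinched}.

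The proof in \cite{ghomi-nullity}, like its extension in \cite{ghomi-pinched}, has two cases. For odd $n$ it uses the Chern-Gauss-Bonnet theorem on $\Gamma$, and expands the Pfaffian by Gauss' equation. For even $n$ it uses the version with boundary on $C$, and evaluates the interior and boundary terms. The two computations end with the same integrand.

Here we obtain that integrand at once, as the pullback by the outward normal of an $(n-1)$-form $\omega$ on the unit tangent bundle. The product rule and the nullity assumption show that $\omega$ is closed. So we may slide the normals of $\Gamma$ into a single tangent sphere without changing the integral, and there $\omega$ is the standard volume form. Pfaffians, Euler characteristics, and the intrinsic curvature of $\Gamma$ do not enter, nor does the parity of $n$. The tools are the Bianchi identity and Stokes' theorem.

The ingredients have the following sources. The two terms of $\omega$ are multiples of the first two forms in Chern's transgression \cite{chern1944,chern1945}, and the cancellation between their derivatives is the first step of his recursion. Our point is that this one step suffices. We write these forms in a standard index-free notation; compare \cite{mathai-quillen,cibotaru-moroianu}. Forms of Chern's type were combined with Stokes' theorem to study total curvatures by Borb\'ely \cite{borbely} and Ghomi \cite{ghomi-comparison}. From \cite{ghomi-nullity} we retain two observations, which are proved again below: nullity makes products of curvature forms vanish, and the term linear in the curvature has a favorable sign.

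\section{A Closed Form on the Unit Tangent Bundle}\label{sec:form}
Assume that $n\geq3$, and orient $M$. Let $\pi\colon SM\to M$ be the unit tangent bundle, and give $E:=\pi^*TM$ the pulled back metric and connection. A \emph{$(p,q)$-form} is a $p$-form on $SM$ with values in $\Lambda^qE$. These are multiplied by the rule
\[
(\alpha\otimes a)(\beta\otimes b):=(\alpha\wedge\beta)\otimes(a\wedge b).
\]
If $\phi$, $\psi$ have types $(p,q)$, $(r,s)$, and $D$ is the exterior covariant derivative, then
\begin{equation}\label{eq:rules}
\phi\psi=(-1)^{pr+qs}\psi\phi,\qquad D(\phi\psi)=(D\phi)\psi+(-1)^p\phi\,D\psi.
\end{equation}
The positive unit section of $\Lambda^nE$ is parallel. It identifies $(p,n)$-forms with ordinary $p$-forms, and $D$ with $d$.

Let $u$ be the tautological section of $E$, given by $u(v):=v$, and set
\[
A:=Du,\qquad \Omega:=\sum_{i<j}\Omega_{ij}\otimes e_i\wedge e_j,
\]
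where $e_0,\dots,e_{n-1}$ is any local orthonormal frame of $E$, and
\[
\Omega_{ij}(X,Y):=\langle R(\pi_*X,\pi_*Y)e_j,e_i\rangle.
\]
So $u$, $A$, $\Omega$ have types $(0,1)$, $(1,1)$, $(2,2)$. The form $\Omega$ is the curvature of $E$. It does not depend on the frame, and $D\Omega=0$ by the Bianchi identity. Since $A$ and $DA$ anticommute, \eqref{eq:rules} gives
\begin{equation}\label{eq:power}
D(uA^k)=A^{k+1}+k\,u\,(DA)A^{k-1},
\end{equation}
with no last term if $k=0$. Define an ordinary $(n-1)$-form on $SM$ by
\[
\omega:=\frac{uA^{n-1}}{(n-1)!}+\frac{\Omega\,uA^{n-3}}{(n-2)!}.
\]

\begin{lemma}\label{lem:closed}
If $\mu(M)\geq n-3$, then $d\omega=0$.
\end{lemma}

\begin{proof}
Take a frame with $e_0=u$. Then $DA=D^2u=\sum_{i\geq1}\Omega_{i0}\otimes e_i$, so
\[
\Omega+u\,DA=\sum_{1\leq i<j}\Omega_{ij}\otimes e_i\wedge e_j
\]
has values in $\Lambda^2u^\perp$. Also $A$ has values in $u^\perp$, because $|u|=1$. Since $\Lambda^nu^\perp=0$, both $A^n$ and $(\Omega+u\,DA)A^{n-2}$ vanish. Hence \eqref{eq:power} and $D\Omega=0$ yield
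\begin{align*}
d(uA^{n-1})&=-(n-1)\,\Omega A^{n-2},\\
d(\Omega\,uA^{n-3})&=\Omega A^{n-2}+(n-3)\,\Omega\,u\,(DA)A^{n-4}.
\end{align*}
The terms $\Omega A^{n-2}$ cancel in $d\omega$. Thus $d\omega=0$ if $n=3$, and otherwise
\begin{equation}\label{eq:domega}
d\omega=\frac{n-3}{(n-2)!}\,\Omega\,u\,(DA)A^{n-4}.
\end{equation}
Each term here contains a $4$-form $\Omega_{ij}\wedge\Omega_{k0}$. For $X\in\mathcal N_p$ we have $\langle R(X,Y)Z,W\rangle=\langle R(Z,W)X,Y\rangle=0$. So, at any point over $p$, all $\Omega_{ij}$ are pulled back from $T_pM/\mathcal N_p$. This space has dimension at most $3$, and therefore $\Omega_{ij}\wedge\Omega_{k0}=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
For $n=2$, the classical Gauss-Bonnet formula for the disk $C$ reads $\G(\Gamma)=2\pi-\int_CK\geq2\pi$. So let $n\geq3$. Regard the outward unit normal as a map $\nu\colon\Gamma\to SM$. Fix an interior point $o$ of $C$, and let $S_o\subset SM$ be the unit sphere of $T_oM$. Orient $\Gamma$ and $S_o$ by placing the outward normal first.

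At a point of $\Gamma$, let $e_1,\dots,e_{n-1}$ be a positive orthonormal basis of principal directions, so that $\nabla_{e_i}\nu=\kappa_ie_i$, and put $K_{ij}:=\langle R(e_i,e_j)e_j,e_i\rangle$. Since $K_{ij}\leq0$ and $\kappa_\ell\geq0$,
\[
L:=\sum_{1\leq i<j\leq n-1}K_{ij}\prod_{\ell\neq i,j}\kappa_\ell\leq0.
\]

\begin{lemma}\label{lem:values}
The form $\nu^*\omega$ is $GK+L/(n-2)$ times the volume form of $\Gamma$, and the restriction of $\omega$ to $S_o$ is the volume form of $S_o$.
\end{lemma}

\begin{proof}
Let $\theta_i$ be dual to $e_i$, and $\epsilon_i:=\theta_i\otimes e_i$. Then the $\epsilon_i$ commute, $\epsilon_i^2=0$, and $\nu\,\epsilon_1\cdots\epsilon_{n-1}$ is the volume form of $\Gamma$. Pulling back by $\nu$ turns $u$ into $\nu$, and $A$ into $\nabla\nu=\sum\kappa_i\epsilon_i$. Expanding the powers of this sum cancels the factorials:
\[
\nu^*\omega=\nu\prod_\ell\kappa_\ell\epsilon_\ell
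+\frac1{n-2}\sum_{i<j}(\nu^*\Omega)\,\nu\prod_{\ell\neq i,j}\kappa_\ell\epsilon_\ell.
\]
Multiplication by $\nu\prod_{\ell\neq i,j}\epsilon_\ell$ kills every component of $\nu^*\Omega$ other than $K_{ij}\,\theta_i\wedge\theta_j\otimes e_i\wedge e_j=K_{ij}\epsilon_i\epsilon_j$. This proves the first claim. On $S_o$ the form $\Omega$ vanishes, $u$ is the outward normal in $T_oM$, and $A$ is the identity. So the same computation applies, with $\kappa_i=1$ and no second term.
\end{proof}

It remains to deform $\nu$ into $S_o$. For $p\in\Gamma$, let $\gamma_p\colon[0,1]\to C$ be the geodesic from $o$ to $p$. It depends smoothly on $p$, since the exponential maps of $M$ are diffeomorphisms. By convexity, $\exp_p^{-1}(C)$ lies in the half-space $\langle\cdot,\nu(p)\rangle\leq0$, and it contains $\exp_p^{-1}(o)=-\gamma_p'(1)$ in its interior. Hence
\begin{equation}\label{eq:acute}
\langle\gamma_p'(1),\nu(p)\rangle>0.
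\end{equation}
Thus each geodesic ray from $o$ meets $\Gamma$ only transversally and in the outward direction, and therefore exactly once. So the radial projection $\rho(p):=\gamma_p'(0)/|\gamma_p'(0)|$ is an orientation preserving diffeomorphism $\Gamma\to S_o$.

Let $\nu_p(t)$ be the parallel field along $\gamma_p$ with $\nu_p(1)=\nu(p)$. By \eqref{eq:acute}, it makes a constant acute angle with $\gamma_p'(t)$. So
\[
H(t,p):=\frac{(1-t)\gamma_p'(t)+t\,\nu_p(t)}{|(1-t)\gamma_p'(t)+t\,\nu_p(t)|}
\]
is a smooth homotopy $[0,1]\times\Gamma\to SM$ from $\rho$ to $\nu$. By Lemma \ref{lem:closed} and Stokes' theorem, $\nu^*\omega$ and $\rho^*\omega$ have the same integral. Now Lemma \ref{lem:values} gives
\begin{equation}\label{eq:identity}
\G(\Gamma)+\frac1{n-2}\int_\Gamma L
=\int_\Gamma\nu^*\omega=\int_\Gamma\rho^*\omega=\int_{S_o}\omega=|\S^{n-1}|.
\end{equation}
Since $L\leq0$, this proves \eqref{eq:G}.\qed

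\section{Notes}
\begin{note}
The argument applies directly when $\Gamma$ is only $\C^{1,1}$ and $n\geq 3$, because $\omega$ is a smooth form which does not depend on $\Gamma$. In that case Lemma \ref{lem:values} holds almost everywhere and $H$ is Lipschitz, which is enough for Stokes' theorem. The total curvature of a general convex hypersurface is by definition the limit of that of its outer parallel hypersurfaces, which are convex and $\C^{1,1}$ \cite{ghomi-spruck}. So \eqref{eq:G} holds for it as well. In \cite[Note~4.3]{ghomi-nullity} this extension is deduced from two further results, on smooth approximation and on the continuity of $\G$.
\end{note}

\begin{note}
Formula \eqref{eq:domega} does not use the nullity assumption. Thus in every Cartan-Hadamard manifold of dimension $n\geq4$ the two ends of \eqref{eq:identity} differ by a single term:
\[
\G(\Gamma)+\frac1{n-2}\int_\Gamma L-|\S^{n-1}|
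=\frac{n-3}{(n-2)!}\int_{[0,1]\times\Gamma}H^*\big(\Omega\,u\,(DA)A^{n-4}\big).
\]
Since $H$ stays over $C$, \eqref{eq:G} holds as soon as the products $\Omega_{ij}\wedge\Omega_{k\ell}$ vanish over $C$. This is also pointed out in \cite[Note~4.1]{ghomi-nullity}, where for odd $n$ their vanishing is needed only along $\Gamma$.
\end{note}

\end{document}
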